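\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Dicritical singularities and finite jets of Levi-flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite jet of the defining function decides whether a point of multiplicity $m$ on a real analytic Levi-flat hypersurface is dicritical. At a nondicritical point the Segre variety has multiplicity at most $\max(m,\lfloor m^2/4\rfloor)$, and this is sharp for each $m$. The least order of a jet that always decides is $m^{7/4+o(1)}$.
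\end{abstract}

\maketitle

\section{Introduction}

A point of a real analytic Levi-flat hypersurface is dicritical if infinitely many leaves adhere to it. Such points play a special role in the local theory of these hypersurfaces, for which see \cite{Br1,BG,CL,Le,SS}. Pinchuk, Shafikov and Sukhov \cite{PSS1} proved that the origin is a dicritical point of an irreducible germ $\{\rho(z,\bar z)=0\}$ exactly when it is Segre degenerate, that is, when $\rho(z,0)\equiv0$. They extended this to higher codimension in \cite{PSS2}. Lebl and Mernik \cite{LM} added another equivalent condition, the existence of a complex curve meeting the hypersurface only at the origin. These criteria are qualitative; the identity $\rho(z,0)\equiv 0$ involves infinitely many Taylor coefficients.

The main result of this paper (Theorem \ref{main}) replaces both sides of the equivalence in \cite{PSS1} by finite conditions with optimal bounds. If $\rho$ vanishes to order $m$, then the origin is dicritical as soon as $\rho(z,0)$ vanishes to order greater than $\max(m,\lfloor m^2/4\rfloor)$, or as soon as $m+1$ complex hypersurfaces through the origin lie in $\{\rho=0\}$. We then ask how short a jet suffices if the mixed terms of $\rho$ may also be used. Theorem \ref{jets} gives an explicit test on the jet of order $\lceil m^{7/4}\rceil$ and shows that no test works with a smaller exponent. Our upper and lower bounds for the order differ by a factor $O(\sqrt{\log m})$, which we have not removed. The last section treats higher codimension.

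The principal tool is Proposition \ref{res}: a nondicritical $\rho$ is the resultant of a Weierstrass polynomial and its conjugate. It refines the theorem of Shafikov and Sukhov \cite{SS} that a nondicritical Levi foliation extends to a web with a multiple-valued first integral, and it uses their idea of parametrizing Segre varieties by a transverse line. First integrals on the complexification were used in \cite{Br2,CL}, and the passage to a primitive first integral goes back to \cite{MM}.

\section{Levi-flat hypersurfaces and first integrals}

\subsection{Complexification and Segre varieties}
Throughout, $n\ge2$ and $\G$ is an irreducible germ at $0\in\C^n$ of a real analytic set of dimension $2n-1$. Let $\G^*$ be the set of points near which $\G$ is a manifold of that dimension. We assume that $\G$ is Levi-flat, so $\G^*$ is foliated by complex hypersurfaces, called leaves.

By \cite[Lemma 2.1]{PSS1}, $\G$ has a real defining function $\rho(z,\bar z)$ whose complexification
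$$\rho(z,w)=\sum c_{IJ}z^Iw^J$$
is irreducible in $\C\{z,w\}$. We call such a $\rho$ \emph{minimal}; it is unique up to a unit. Conversely, a real $\rho$ that is irreducible in $\C\{z,w\}$ and has a real zero set of dimension $2n-1$ is a minimal defining function of an irreducible germ. We work in a polydisc $U$ so small that $X=\{\rho(z,w)=0\}$ is irreducible in $U\times U$. For a series or polynomial $f$, we obtain $\bar f$ by conjugating the coefficients. Thus $\bar\rho(z,w)=\rho(w,z)$.

The Segre variety of $w$ is $Q_w=\{z:\rho(z,\bar w)=0\}$. Put
$$m=\ord_0\rho(z,w),\qquad \nu=\ord_0\rho(z,0).$$
These are the \emph{multiplicities} of $\G$ and of the divisor $Q_0$, and $m\le\nu\le\infty$. Every leaf lies in an irreducible complex hypersurface of $U$ contained in $\G$ \cite[Corollary 2.2]{SS}. We use the theorem of \cite{PSS1} in the following form.

\begin{theorem}[{\cite[Theorem 3.1]{PSS1}}]\label{pss}
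The origin is dicritical if and only if $\nu=\infty$.
\end{theorem}

For generic $p\in\G^*$, Cartan's normal form gives $X=\{f(z)=\bar f(w)\}$ near $(p,\bar p)$, with $df\neq0$. So the partial differentials $\partial_z\rho$ and $\partial_w\rho$ do not vanish identically on $X$, and where both are nonzero,
\begin{equation}\label{flat}
\text{the direction of $\partial_w\rho$ is locally constant on the fibres $X\cap\{w=\text{const}\}$.}
\end{equation}
Indeed, \eqref{flat} is an analytic identity, and it holds on an open subset of $X$.

\subsection{Puiseux series and fibres of functions}
Consider a polynomial whose coefficients are holomorphic in $(s,v)$ on the product of a disc and a ball. Suppose that its leading coefficient and discriminant do not vanish for $s\ne0$. Then its roots are convergent Puiseux series $\sum_{j\ge j_0}c_j(v)s^{j/q}$ with holomorphic $c_j$. We use this fact repeatedly, together with the next lemma.

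\begin{lemma}\label{conn}
Let $h$ be a nonconstant holomorphic function on an irreducible complex analytic germ $(V,0)$, with $h(0)=0$. Suppose that $h$ is not a proper power of a weakly holomorphic function. Then $V$ has arbitrarily small representatives for which $h$ is a submersion of $V_{reg}\setminus h^{-1}(0)$ onto a punctured disc, with connected fibres.
\end{lemma}

\begin{proof}
Take $0<\delta\ll\varepsilon\ll1$, and represent $V$ by its irreducible component through $0$ in the tube $\{|x|<\varepsilon,\ |h|<\delta\}$. By L\^e's fibration theorem \cite{LeDT}, whose trivializations preserve the strata of a Whitney stratification, $h$ is a submersion and a locally trivial fibration of the connected manifold $V_{reg}\setminus h^{-1}(0)$ over $\{0<|c|<\delta\}$. The components of the fibres form a connected covering of the punctured disc, of finite degree $q$. Then $h^{1/q}$ is single-valued and bounded, hence weakly holomorphic. So $q=1$.
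\end{proof}

\subsection{First integrals}
Let $\omega=\partial_z\rho|_X=-\partial_w\rho|_X$. A \emph{first integral} is a nonconstant meromorphic function $g$ on $X$ with $dg\wedge\omega=0$. Near a generic point of $X$ it is a function of $z$ alone, and also of $w$ alone.

\begin{lemma}\label{int}
There exists a first integral. If $\nu<\infty$, it can be chosen weakly holomorphic, zero at the origin, and integral over $\C\{w\}$.
\end{lemma}

\begin{proof}
Write $z=(z',z_n)$. Let $u$ be a holomorphic function on a ball $B\subset U$ such that $(0,u(w),w)\in X$ and $\rho(0,\cdot,w)\not\equiv0$ for $w\in B$. Near one of these points $X$ is given by a Weierstrass polynomial in $z_n$ without multiple factors. There is a function $\Delta(z',w)\not\equiv0$ such that $\rho_{z_n}\neq0$ and $\partial_w\rho\ne0$ at the nearby points of $X$ with $\Delta\ne0$. For generic $\xi$, and after passing to a smaller ball, $\Delta(s\xi,w)\neq0$ for small $s\ne0$. Hence there are $q\ge1$ and a convergent series
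$$\varphi(s,w)=\sum_{j\ge0}c_j(w)s^j,\qquad c_0=u,\qquad \rho(s^q\xi,\varphi(s,w),w)=0 .$$
For $s\ne0$ the covector $\partial_w\varphi=-\partial_w\rho/\rho_{z_n}$ is nonzero, and by \eqref{flat} its direction does not depend on $s$. So some $c_j$ is nonconstant, and every $c_j$ satisfies $dc_j\wedge\omega=0$ on an open subset of $X$.

If $\nu<\infty$, choose coordinates with $\rho(0,z_n,0)\not\equiv0$. Let $R(w,T)$ be the reduced Weierstrass polynomial of $\rho(0,T,w)$, and shrink $U$ so that its coefficients are holomorphic on $U$. Since $\rho(0,0,w)\not\equiv0$, it has a nonconstant local root $u$. Apply the construction above and put $v=c_0=u$.

If $\nu=\infty$, choose coordinates with $\rho(0,z_n,w)\not\equiv0$, take $u=0$, and let $v$ be a nonconstant $c_j$. Let $K$ be the fraction field of $\mathcal O(U)$. The series $\rho(s^q\xi,T,w)\in K[[s,T]]$ is nonzero at $s=0$. By formal Weierstrass preparation and the Newton--Puiseux theorem, the coefficients of its root $\varphi$ are algebraic over $K$. So $v$ is a root of some $R\in\mathcal O(U)[T]$ with nonzero discriminant.

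In both cases remove from $X$ the zeros of $\omega$, of the leading coefficient and discriminant of $R$, and the singular points. A connected manifold remains. Near each of its points select the roots $v_j(w)$ of $R$ with $dv_j\wedge\omega\equiv0$. This selection is invariant under analytic continuation, and somewhere it contains $v$. The elementary symmetric functions of the selected roots are therefore single-valued and not all constant. They become locally bounded on $X$ after multiplication by a power of the leading coefficient of $R$, so they are meromorphic. One of them is a first integral. When $R$ is a Weierstrass polynomial, it has the three additional properties.
\end{proof}

\section{Characterization of dicritical singularities by multiplicities}

\begin{theorem}\label{main}
Let $\G\subset\C^n$ be an irreducible germ of a real analytic Levi-flat hypersurface, with minimal defining function $\rho$ and multiplicity $m$. The following are equivalent:
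\begin{itemize}
\item[(a)] the origin is dicritical;
\item[(b)] $\rho(z,0)$ vanishes at $0$ to order greater than $\max(m,\lfloor m^2/4\rfloor)$;
\item[(c)] $\G$ contains more than $m$ distinct irreducible germs at $0$ of complex hypersurfaces.
\end{itemize}
Neither bound can be lowered, for any $m\ge1$ and $n\ge2$.
\end{theorem}

In particular, for $m\le4$ the origin is dicritical exactly when the lowest homogeneous part of $\rho$ has no pluriharmonic terms. Without Levi-flatness $m$ does not bound the finite values of $\nu$, as $|z_1|^2-|z_2|^2+\re z_1^N$ shows. The proof rests on the following representation.

\begin{prop}\label{res}
If $\nu<\infty$, there is an irreducible Weierstrass polynomial $P(z,t)=t^d+b_{d-1}(z)t^{d-1}+\dots+b_0(z)$ such that
\begin{equation}\label{eres}
\rho(z,w)=\mathrm{unit}\cdot\Res_t\big(P(z,t),\bar P(w,t)\big).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1. A real primitive first integral.}
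Let $\tilde X$ be the normalization of the germ $X$. Write the first integral of Lemma \ref{int} as $t^q$, with $t$ holomorphic on $\tilde X$ and $q$ maximal. Then $t$ is a first integral, is integral over $\C\{w\}$, and is not a proper power.

The antilinear involution $f^\sigma(z,w)=\overline{f(\bar w,\bar z)}$ acts on functions on $\tilde X$. It preserves first integrals and exchanges $\C\{z\}$ with $\C\{w\}$. By Lemma \ref{conn}, $t^\sigma$ is constant on the fibres of $t$. Hence $t^\sigma=\chi(t)$, where $\chi$ is holomorphic near $0$ and $\chi(0)=0$. One of the $\sigma$-invariant functions $t+t^\sigma$ and $\sqrt{-1}\,(t-t^\sigma)$ therefore equals $\psi(t)$ with $\psi'(0)\ne0$. It is not a proper power, and it belongs to $\C\{w\}[t]$ by Weierstrass division. Replacing $t$ by $\psi(t)$, we may assume that $t^\sigma=t$. Then $t$ is also integral over $\C\{z\}$.

Let $P$ be the minimal polynomial of $t$ over $\C\{z\}$. By Hensel's lemma it is an irreducible Weierstrass polynomial, and $b_0\not\equiv0$. Applying $\sigma$ gives $\bar P(w,t)=0$ on $\tilde X$.

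\smallskip
{\bf Step 2. Irreducibility of the fibre product.}
Let $Z=\{P(z,t)=0\}$ and $\bar Z=\{\bar P(w,t)=0\}$. The map $(z,t):\tilde X\to Z$ has generic rank $n$, so weakly holomorphic functions on $Z$ pull back to $\tilde X$. Thus $t$ is not a proper power on $Z$, and Lemma \ref{conn} applies to $Z$ and to its conjugate $\bar Z$.

The germ $W=\{P(z,t)=\bar P(w,t)=0\}$ has pure dimension $2n-1$. Its points with $t=0$, or lying over a singular point of $Z$ or $\bar Z$, form a set of dimension at most $2n-2$. For the representatives given by Lemma \ref{conn}, the remaining points form the fibre product of two submersions with connected fibres onto the same punctured disc. This is a connected manifold. Hence the germ $W$ is irreducible.

\smallskip
{\bf Step 3. The resultant is reduced.}
The map $(z,w,t):\tilde X\to W$ is finite, so it is onto by Step 2. Therefore the resultant vanishes exactly on $X$, and a generic point of $X$ has only one preimage in $W$. Near such a point the resultant is $\prod_{i,j}(t_i(z)-\bar t_j(w))$, where the $t_i$ and $\bar t_j$ are the simple roots of $P$ and $\bar P$. Exactly one factor vanishes there, and its differential is nonzero. This proves \eqref{eres}.
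\end{proof}

Suppose that \eqref{eres} holds for a Weierstrass polynomial $P$ without multiple factors and with $k=\ord b_0<\infty$. For generic $u\in\C^n$ the roots of $P(su,\cdot)$ have the form
$$t_i(su)=c_i(u)s^{\alpha_i}+\dots,\qquad 0<\alpha_1\le\dots\le\alpha_d,\qquad \textstyle\sum\alpha_i=k .$$
The exponents are read from the Newton polygon of the points $(l,\ord b_l)$, where $b_d=1$. An edge of width $d_e$ and height $k_e$ carries $d_e$ roots of order $k_e/d_e$. Each $c_i$ is homogeneous of positive degree $\alpha_i$, hence nonconstant. So the leading terms of $t_i(s^\theta u)$ and $\bar t_j(sv)$ do not cancel for generic $u,v$, and for rational $\theta>0$ we get
\begin{equation}\label{weight}
\min\{\theta|I|+|J|:\ c_{IJ}\ne0\}=\sum_{i,j}\min(\theta\alpha_i,\alpha_j).
\end{equation}
Since $\bar P(0,t)=t^d$, we also have $\rho(z,0)=\mathrm{unit}\cdot b_0(z)^d$. Thus
\begin{equation}\label{mnu}
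m=\sum_{i,j}\min(\alpha_i,\alpha_j)\ \ge\ k,\qquad \nu=dk .
\end{equation}

Our examples will come from the next lemma.

\begin{lemma}\label{ex}
Let $p(x,t)$ be a polynomial of degree $D\ge1$ in $t$ such that $p(\cdot,c)=p(\cdot,c')\not\equiv0$ only for $c=c'$. Assume one of the following:
\begin{itemize}
\item[(i)] $p$ is monic in $t$, $p(0,t)=t^D$, and the germ of $p$ at the origin has a simple irreducible factor other than $t$;
\item[(ii)] $p/x$ is a polynomial monic in $t$.
\end{itemize}
Let $N\ge1$ and $P=p(z_1,t)+z_2^N$. Then $\rho=(\sqrt{-1})^D\Res_t(P(z,t),\bar P(w,t))$ is a minimal defining function of an irreducible Levi-flat germ in $\C^n$. The origin is nondicritical in case {\rm(i)} and dicritical in case {\rm(ii)}.
\end{lemma}

\begin{proof}
The zero set of $\rho$ is the proper image of $W=\{P(z,t)=\bar P(w,t)=0\}\subset\C^{2n}\times\PP^1$. The fibre of $W$ over the origin is $\{t=0\}$ in case (i) and $\PP^1$ in case (ii). At $t=\infty$ the set $W$ is smooth. Near a finite point of the fibre it is the covering
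$$z_2^N=-p(z_1,t),\qquad w_2^N=-\bar p(w_1,t)$$
of the space of the other variables. There $p$ has a simple factor involving $z_1$, and $\bar p$ has one involving $w_1$. Loops around these two divisors generate the deck group $(\mathbb Z/N)^2$. Thus $W$ is locally irreducible along a connected fibre, and the germ $\{\rho=0\}$ is irreducible.

At a generic point of $W$ the polynomials $P$ and $\bar P$ have simple roots. Suppose that on an open subset of $W$ they have a second common root $t'$. Then $p(z_1,t')=p(z_1,t)$ and $\bar p(w_1,t')=\bar p(w_1,t)$. These equations show that $t'$ depends only on $t$. So $p(\cdot,t')=p(\cdot,t)$ and $t'=t$, a contradiction. As in Step 3 above, $\rho$ is reduced, hence irreducible.

The function $\rho(z,\bar z)$ is real and vanishes on the sets $\{P(\cdot,t)=0\}$, $t\in\mathbb R$. So its zero set has dimension $2n-1$. At a generic zero the unique common root is real, and the zero set is locally $\{\im t_i(z)=0\}$ for one root $t_i$. This is Levi-flat. Finally, $\rho(z,0)$ is a constant multiple of $P(z,0)^D\not\equiv0$ in case (i), and it vanishes identically in case (ii).
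\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then (b) holds by Theorem \ref{pss}. Each leaf adherent to $0$ lies in an irreducible complex hypersurface $S\subset\G$ of $U$, which is determined by any of its branches at $0$. The semianalytic set $S\cap\G^*$ has finitely many components near $0$, so $S$ contains only finitely many such leaves. This gives (c).

Now let the origin be nondicritical, so that \eqref{eres} and \eqref{mnu} hold. Number the edges of the Newton polygon $1,\dots,E$, in increasing order of $k_e/d_e$. Then
$$m=\sum_ed_ek_e+2\sum_{e<e'}k_ed_{e'} .$$
If $E=1$, then $\nu=m$. If $E\ge2$, then, since $d_e$ and $k_e$ are positive integers,
$$m\ge\sum_e(d_e+k_e-1)+E(E-1)\ge d+k,$$
and so $\nu=dk\le m^2/4$. Hence (b) fails. If $Y\subset\G$ is an irreducible germ of a complex hypersurface, then $\rho(z,\bar z')=0$ for all $z,z'\in Y$ by polarization. Taking $z'=0$ gives $Y\subset\{b_0=0\}$. There are at most $k\le m$ such germs, so (c) fails.

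For sharpness apply Lemma \ref{ex}(i). The choice $p=t+x^m$, $N=m$ gives $\im(z_1^m+z_2^m)=0$. This germ is nondicritical, has $\nu=m$, and contains $m$ complex hyperplanes. For $m\ge4$ put $d=\lfloor m/2\rfloor$ and $k=\lceil m/2\rceil$. The choice $p=t^d+xt$, $N=k$ gives
$$(-\im z_2^k)^d+(\im z_1)^{d-1}\im(z_1\bar z_2^{\,k})=0 .$$
This germ is nondicritical, has multiplicity $d+k=m$, and has $\nu=dk=\lfloor m^2/4\rfloor$.
\end{proof}

\section{The order of a jet that detects dicritical singularities}

Let $\rho_m$ be the lowest homogeneous part of $\rho(z,w)$. Call an irreducible factor of $\rho_m$ \emph{mixed} if it depends on both $z$ and $w$. Let $\mu$ be the largest multiplicity of a mixed factor, with $\mu=1$ if there is none. For $r\ge m$ put
$$a_r=\min\{|I|:\ c_{IJ}\neq0,\ |I|+|J|\le r\}.$$
Both $\mu$ and $a_r$ depend only on the $r$-jet of $\rho$.

Let $\kappa(m)$ be the least $r$ with the following property: two irreducible Levi-flat germs in $\C^n$ of multiplicity at most $m$, having minimal defining functions with the same $r$-jet, are both dicritical or both nondicritical.

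\begin{theorem}\label{jets}
{\rm(i)} Let $\G$ have multiplicity $m$, and let $r\ge m^{7/4}$ be an integer. Then the origin is dicritical if and only if $\mu\le a_r^2$.

{\rm(ii)} There is an absolute constant $c>0$ such that for all $m\ge2$ and $n\ge2$,
$$c\,\frac{m^{7/4}}{\sqrt{\log m}}\le\kappa(m)\le\lceil m^{7/4}\rceil .$$
\end{theorem}

In particular, $\rho_m$ alone does not decide the question when $m$ is large. We begin with a restriction on the tangent cone at a dicritical point.

\begin{prop}\label{cone}
If the origin is dicritical and $a=\min\{|I|:c_{IJ}\ne0\}$, then $\mu\le a^2$.
\end{prop}

\begin{proof}
Note that $a\ge1$, because $\nu=\infty$.

\smallskip
{\bf Step 1. An equation for the first integral.}
Let $g$ be a first integral, and let $W\subset X\times\PP^1$ be its graph, which is irreducible of dimension $2n-1$. The map $\pi:W\to U\times\PP^1$, $\pi(z,w,t)=(z,t)$, has generic rank $n$. So its fibres have dimension at least $n-1$ at each of their points. Its image has measure zero, by Sard's theorem on a resolution of $W$.

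Since $X\supset U\times\{0\}$, the analytic set $\{(z,t):(z,0,t)\in W\}$ projects onto $U$. It lies in $\pi(W)$, so it has an irreducible component $Z$ of dimension $n$ that projects onto $U$. Then $\dim\pi^{-1}(Z)\ge n+(n-1)$, and therefore $\pi(W)=Z$. (This dimension count is due to Brunella \cite{Br1}.) If $Z$ has $d$ sheets over $U$, we obtain $P\in\mathcal O(U)[t]$ of degree $d$, with nonzero discriminant and nonconstant roots, such that $P(z,g)=0$ on $X$.

\smallskip
{\bf Step 2. The degree is at most $a$.}
Fix a generic $z$, and let $t_1,\dots,t_d$ be the roots of $P(z,\cdot)$. Each $(z,0,t_i)$ lies in $W$. The fibre of $\pi$ through this point gives a hypersurface germ $Y_i$ at $w=0$ on which $\rho(z,\cdot)$ vanishes. The map $W\to X$ is injective outside an analytic subset of $X$ of dimension at most $2n-2$, and the fibre of that subset over a generic $z$ has dimension at most $n-2$. So no two of the $Y_i$ have a common component. Hence $d\le\ord_{w=0}\rho(z,w)$, and this order equals $a$ by the symmetry of $\rho$.

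Exchanging $z$ and $w$, we also get $\tilde P(w,g)=0$ for a polynomial $\tilde P$ of the same kind, of degree $\tilde d\le a$.

\smallskip
{\bf Step 3. Mixed factors.}
The resultant of $P(z,\cdot)$ and $\tilde P(w,\cdot)$ vanishes on $X$. It is not identically zero, since the roots are nonconstant. So $\rho_m$ divides its lowest homogeneous part. Up to powers of the leading coefficients, whose lowest parts have no mixed factors, the resultant is $\prod_{i,j}(t_i(z)-\tilde t_j(w))$.

Let $H$ be the zero set of a mixed factor. Near a generic point of $H$, both projections of $H$ to $\C^n$ are open, and $t_i(su)$, $\tilde t_j(sv)$ have Puiseux expansions with holomorphic coefficients. The leading coefficient of $t_i(su)-\tilde t_j(sv)$ has the form $c(u)-\tilde c(v)\not\equiv0$. If it vanished to second order along $H$, then $dc$ and $d\tilde c$ would vanish on open sets. It would then be a nonzero constant, which is absurd. So each of the $d\tilde d$ factors contributes at most $1$ to the multiplicity of $H$, and $\mu\le d\tilde d\le a^2$.
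\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}{\rm(i)}]
If the origin is dicritical, then $\mu\le a^2\le a_r^2$. Suppose that it is nondicritical and $\mu\le a_r^2$. Then $a_r\ge1$, which means that $r<\nu$. We use \eqref{eres}--\eqref{mnu}.

Let $A(x)$ be the number of indices $i$ with $\alpha_i>x$. Then $m=\int_0^\infty A(x)^2dx$, and by the Cauchy--Schwarz inequality
$$\sum_{i,j}\min(\theta\alpha_i,\alpha_j)=\int_0^\infty A(x/\theta)A(x)\,dx\le m\sqrt\theta .$$
(This is an instance of Teissier's inequality for mixed multiplicities \cite{Te}.) Take $\theta=(r/m)^2\ge1$. By \eqref{weight}, some $c_{IJ}\ne0$ has $\theta|I|+|J|\le r$. This term belongs to the $r$-jet, so
\begin{equation}\label{ar}
a_r\le r/\theta=m^2/r .
\end{equation}

Next let $q\ge1/\alpha_1$ be the denominator of $\alpha_1$. The coefficients $c_i(u)$ with $\alpha_i=\alpha_1$ are the roots $\tau$ of the polynomial of the first edge. It has the form $F(u,\tau^q)$, where $F$ is a polynomial, monic in the second variable, $F(0,\cdot)$ is a monomial, and $F(u,0)\not\equiv0$. The pairs $(i,j)$ with $\alpha_i=\alpha_j=\alpha_1$ therefore contribute to $\rho_m(u,v)$ the factor $\pm G^q$, where $G=\Res(F(u,\cdot),\bar F(v,\cdot))$. The polynomial $G$ is homogeneous and nonconstant, with $G(u,0)\not\equiv0$ and $G(0,v)\not\equiv0$. So its irreducible factors are mixed. The contributions of the other pairs are holomorphic near a generic zero of $G$. Hence $\mu\ge q\ge1/\alpha_1$.

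By \eqref{mnu} we have $m\ge d^2\alpha_1$. With \eqref{ar} this gives $d^2\le m\mu\le ma_r^2\le m^5/r^2$. Therefore
$$r<\nu=dk\le dm\le m^{7/2}/r,$$
which contradicts $r\ge m^{7/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}{\rm(ii)}]
The upper bound follows from (i). For the lower bound we construct a nondicritical and a dicritical germ with a long common jet. For polynomials $p,p'$ in $(x,t)$ write
$$[p,p']=\Res_t\big(p(x,t),\overline{p'}(y,t)\big).$$
This expression is multiplicative in each argument. The sign $\doteq$ denotes equality up to a unit of $\C\{x,y\}$. Let $h$ be a large integer and put
$$E=2^h,\quad \lambda=256E^2h^2,\quad \beta=E^4,\quad \ell=70h,\quad L=Eh,\quad D=\ell E-L=69Eh .$$

{\bf Step 1. Choice of exponents.}
For large $h$ we have $\log\lambda\le2h$, and $[\lambda,2\lambda]$ contains at least $\lambda/(2\log\lambda)$ primes. So some residue class $\gamma$ modulo $E$ contains at least $64Eh$ of them. These form at least $1024E^2h^2$ unordered pairs, whose sums take at most $2\lambda/E+1\le768Eh^2$ values. Thus some $S\le4\lambda$ is the sum of at least $E/2$ pairs, and these pairs are disjoint. We obtain distinct primes $q_1,\dots,q_E\in[\lambda,2\lambda]$ with
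$$q_e\equiv\gamma\pmod E,\qquad q_e+q_{e+E/2}=S\quad(1\le e\le E/2).$$

{\bf Step 2. The nondicritical germ.}
Put $C_e=\exp(2\pi\sqrt{-1}\,e/E)$, $f_e(x)=C_e^\gamma x^{q_e}$, and
$$p=(t-x^\beta)^\ell\prod_{e=1}^E(t^{q_e}-C_ex).$$
The coefficient of $x^{(\ell-1)\beta+E}$ in $p$ is a nonzero multiple of $t$, so Lemma \ref{ex}(i) applies. For $e\ne e'$ the exponents are coprime and congruent to $\gamma$. Hence
\begin{align*}
[t^{q_e}-C_ex,\,t^{q_e}-C_ex]&\doteq(x-C_e^{-2}y)^{q_e},\\
[t^{q_e}-C_ex,\,t^{q_{e'}}-C_{e'}x]&\doteq(C_ex)^{q_{e'}}-(\bar C_{e'}y)^{q_e}\doteq f_{e'}(x)-\bar f_e(y).
\end{align*}
Since $C_{e+E/2}^{-2}=C_e^{-2}$, the factors in the first line multiply to $(x^{E/2}-y^{E/2})^S$. Thus $[p,p]\doteq\Theta(x,y)\,\Phi(x,y)\,\bar\Phi(y,x)$, where
\begin{align*}
\Theta&=(x^{E/2}-y^{E/2})^S\,(x^\beta-y^\beta)^{\ell^2}\prod_{e\ne e'}\big(f_e(x)-\bar f_{e'}(y)\big),\\
\Phi&=\prod_e\big(x-C_e^{-1}y^{\beta q_e}\big)^\ell=\sum_{l=0}^{\ell E}\phi_l(y)x^{\ell E-l}.
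\end{align*}
In particular,
\begin{equation}\label{mult}
\ord[p,p]\le2\lambda E^2+\ell^2\beta+2\ell E\le C_0E^4h^2
\end{equation}
with an absolute constant $C_0$. We have $\phi_0=1$ and $\ord\phi_l\ge l\beta\lambda$. Put
$$\Psi(x,y)=\sum_{l=0}^L\phi_l(y)x^{L-l},\qquad r=L\beta\lambda=256E^7h^3 .$$
Then $\Phi\equiv x^D\Psi$ modulo terms of degree greater than $r$.

\smallskip
{\bf Step 3. The dicritical germ.}
We construct $p^*$ as in Lemma \ref{ex}(ii) with
\begin{equation}\label{star}
[p^*,p^*]\doteq(xy)^D\,\Theta(x,y)\,\Psi(x,y)\,\bar\Psi(y,x).
\end{equation}
Let $A$ and $B$ denote polynomials in $(x,t)$ that are monic in $t$ and reduce to powers of $t$ at $x=0$. A \emph{block} is a polynomial $p'$ of one of three kinds:
\begin{itemize}
\item $A(x,t-\tau)$ with $\tau$ real, for which $[p',p']\doteq[A,A]$;
\item $A(x,t-\tau)B(x,t-\bar\tau)$ with $\tau$ nonreal, for which $[p',p']\doteq[A,B][B,A]$;
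\item $A(x,t-\tau)$ with $\tau$ nonreal, for which $[p',p']\doteq1$.
\end{itemize}
We give different blocks disjoint sets $\{\tau,\bar\tau\}$. Their mutual resultants are then units, so their contributions multiply. We use the following blocks.
\begin{enumerate}
\item Write $S=n_1^2+\dots+n_4^2$ and take $A=(t-x^{E/2})^{n_i}$, $i=1,\dots,4$, of the first kind. They contribute $(x^{E/2}-y^{E/2})^S$. Their total degree in $t$ is at most $2\sqrt S\le64Eh$.
\item Take $A=(t-x^\beta)^\ell$, of the first kind. It contributes $(x^\beta-y^\beta)^{\ell^2}$ and has degree $70h$.
\item For each dyadic subinterval of $\{1,\dots,E\}$ with halves $I_0,I_1$, take $A=\prod_{e\in I_0}(t-f_e(x))$ and $B=\prod_{e\in I_1}(t-f_e(x))$. Any two distinct indices lie in opposite halves of exactly one such interval. So these blocks contribute $\prod_{e\ne e'}(f_e(x)-\bar f_{e'}(y))$. Their total degree is $Eh$. (This is the classical covering of a complete graph by bipartite graphs; see \cite{Ha}.)
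\item Take $A=t-x$ and $B=\bar\Psi(t,x)$. This contributes $\Psi(x,y)\bar\Psi(y,x)$ and has degree $Eh+1$.
\end{enumerate}
The total degree is at most $66Eh+70h+1<D$. Add one block of the third kind, with $A=t^j(t-x^K)$, where $j\ge0$ brings the total degree to $D$. Let $p^*$ be $x$ times the product of all the blocks. The factor $x$ multiplies the resultant by $(xy)^D$, so \eqref{star} holds.

We can write $p^*=G(x,t)(t-\tau-x^K)$, and we choose $K>\deg_xG$. Then $p^*(\cdot,c)$ determines $G(\cdot,c)$, and it determines $c$ unless it vanishes identically. So Lemma \ref{ex}(ii) applies.

\smallskip
{\bf Step 4. Comparison of jets.}
Apply Lemma \ref{ex} to $p$ and $p^*$ with $N>r$. We obtain a nondicritical $\rho$ and a dicritical $\rho^*$. Up to constant factors, their $r$-jets are those of $[p,p]$ and $[p^*,p^*]$ at $(x,y)=(z_1,w_1)$. By Steps 2 and 3, $\rho$ and $\upsilon\rho^*$ have the same $r$-jet for some unit $\upsilon$. Since $\rho$ and $\rho^*$ are real, we may replace $\upsilon$ by its real part. This is still a unit, because the $r$-jet of $\rho$ is nonzero by \eqref{mult}. Both germs have multiplicity at most $C_0E^4h^2$. Therefore
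$$\kappa(m)>256E^7h^3=256\,(E^4h^2)^{7/4}h^{-1/2}\qquad\text{whenever } m\ge C_0E^4h^2 .$$
For large $m$, take the largest such $h$. Then $E^4h^2$ is comparable to $m$, and $h\le\log_2m$. This proves the lower bound for large $m$. The remaining values of $m$ are covered by decreasing $c$.
\end{proof}

\section{Levi-flat sets of higher codimension}

Let $M\subset\C^N$ be an irreducible germ at $0$ of a real analytic set of dimension $2n-1$, whose regular part is foliated by complex manifolds of dimension $n-1$. Let $M^\C\subset\C^{2N}$ be its complexification and $Q_0(M)=\{z:(z,0)\in M^\C\}$. By \cite[Theorem 3.1]{PSS2}, the origin is dicritical if and only if $\dim Q_0(M)=n$. Our criteria reach this setting by projection.

\begin{cor}
Let $m$ be the multiplicity of $M^\C$ at $0$. For a generic linear map $\Lambda:\C^N\to\C^n$, the set $\Lambda(M)$ lies in an irreducible Levi-flat hypersurface germ $\G$ of multiplicity at most $m$, and the origin is dicritical for $M$ if and only if it is dicritical for $\G$. Moreover, this happens if and only if $M$ contains more than $m$ distinct irreducible complex analytic germs of dimension $n-1$ at $0$.
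\end{cor}

\begin{proof}
By a theorem of Brunella \cite{Br1}, the regular part of $M$ lies in a complex analytic germ $Y$ of dimension $n$. Hence $M^\C\subset Y\times\bar Y$. Choose $\Lambda$ whose kernel meets the tangent cone of $Y$ only at $0$. Then the kernel of $(\Lambda,\bar\Lambda)$ meets the tangent cone of $M^\C$ only at $0$. So this map is finite on $M^\C$, and its image $X$ is an irreducible hypersurface germ of multiplicity at most $m$; see \cite{Ch}.

The germ $X$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$. It contains the lift of $\Lambda(M)$, which has dimension $2n-1$ and is Levi-flat at generic points. So $X$ is the complexification of an irreducible germ $\G$. The vanishing of the Levi form is an analytic identity on $X$, so $\G$ is Levi-flat. The Segre variety of $\G$ at $0$ is $\Lambda(Q_0(M))$, which gives the first equivalence.

If $M$ contains $m+1$ germs as in the statement, a generic $\Lambda$ keeps them distinct, and Theorem \ref{main} applies to $\G$. The converse follows as (a)$\Rightarrow$(c) in that theorem, using the corresponding description of leaves in \cite[Section 2]{PSS2}.
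\end{proof}

The leaves must have real codimension one here. The manifold $\{z_2=|z_1|^2\}\subset\C^3$ is foliated by complex lines. Only one of them contains $0$, yet its Segre variety at $0$ has dimension $2$. Adding $\re z_1^s$, $s\ge3$, to the right-hand side lowers this dimension to $1$ without changing the $(s-1)$-jet. So for leaves of real codimension two, both the equivalence and finite determination of Segre degeneracy fail.

\end{document}
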